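\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{A short proof that complete stationary vacuum spacetimes are flat}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\dv}{div}
\newcommand{\hRic}{\widehat{Ric}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\maketitle

\begin{abstract}
B.-L. Chen showed that a geodesically complete Lorentzian 4-manifold with
$Ric=\lambda g$, $\lambda\geq0$, is flat if it carries a timelike Killing
field. We prove this theorem by one application of the maximum principle, with
no blow-up, compactness theorem or elliptic regularity. The argument also gives
his splitting theorem for static spacetimes of any dimension.
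\end{abstract}

\section{Introduction}

By a spacetime we mean a connected smooth manifold $M$ with a smooth metric $g$
of signature $(-,+,\dots,+)$. In vacuum, the Einstein field equation with
cosmological constant reads
\begin{equation}\label{EE}
Ric(g)=\lambda g .
\end{equation}
The spacetime is called stationary if it has an everywhere timelike Killing
field $X$, and static if in addition the distribution $X^{\perp}$ is
integrable. No causality or orientability condition is imposed, so the orbits
of $X$ need not form a manifold.

The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}[Chen \cite{C1}]\label{t1}
A geodesically complete stationary spacetime of dimension $4$ that satisfies
(\ref{EE}) with $\lambda\geq0$ is flat.
\end{thm}

Anti-de Sitter space shows that the sign of $\lambda$ matters. For $\lambda=0$,
results of this kind go back to Einstein and Pauli \cite{EP} and Lichnerowicz
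\cite{L}, who assumed asymptotic flatness. Anderson \cite{A} removed that
assumption for spacetimes without closed timelike curves, by applying the
theory of collapse to the orbit space. Cortier and Minerbe \cite{CM} found an
elementary proof in Anderson's setting, but it requires the orbit space to
remain complete after its metric is multiplied by $-g(X,X)$.

Chen obtained the general statement, and later an extension to matter fields
\cite{C2}. His proof of the key estimate in \cite{C1} is by contradiction. A
sequence of solutions is rescaled, pulled back by horizontal exponential maps
and written in harmonic coordinates. Elliptic $L^p$ theory produces a smooth
limit, which is then excluded by the strong maximum principle. We replace this
whole procedure by a pointwise inequality.

Our argument also covers the companion result in arbitrary dimension. Versions
of it in which the orbit space is a manifold are due to Case \cite{Cs} and
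Reiris \cite{R}.

\begin{thm}[Chen \cite{C1}]\label{t2}
If a geodesically complete static spacetime of dimension $n+1$ satisfies
(\ref{EE}) with $\lambda\geq0$, then $\lambda=0$, and its universal cover is a
product $(\mathbb R\times N,-dt^2+g_N)$ with $(N,g_N)$ Riemannian, complete and
Ricci flat.
\end{thm}

Both theorems follow from local estimates. Put $V=-g(X,X)$,
$X^*=g(X,\cdot)$ and $\lambda_-=\max\{-\lambda,0\}$. As in \cite{C1}, we measure
norms and balls $\hat B(x_0,a)$ in the Riemannian metric
\begin{equation}\label{hat}
\hat g=g+2V^{-1}X^*\otimes X^* .
\end{equation}
In the next two statements $\lambda$ has either sign, and $C$ is a universal
constant.

\begin{thm}\label{t3}
In a stationary solution of (\ref{EE}) of dimension $4$, suppose that
$\hat B(x_0,a)$ has compact closure. Then
\[
|d\log V|^2+V^{-2}|X^*\wedge dX^*|^2\leq C(a^{-2}+\lambda_-)
\quad\text{on }\hat B(x_0,a/2).
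\]
\end{thm}

\begin{thm}\label{t4}
In a static solution of (\ref{EE}) of dimension $n+1$, suppose that
$\hat B(x_0,a)$ has compact closure. Then
\[
|d\log V|^2\leq C(na^{-2}+\lambda_-)\quad\text{on }\hat B(x_0,a/2).
\]
\end{thm}

These estimates also appear in \cite{C1}. That paper goes on to derive local
curvature bounds, which are not needed for Theorems \ref{t1} and \ref{t2} and
are not treated here.

The new point is the proof of Theorem \ref{t3}. Call the two terms on its left
side $A$ and $B$. The proofs in \cite{A,CM,C1} use the sum $A+B$, which is, up
to a factor, the energy density of the Ernst map into the hyperbolic plane. In
the metric $\hat g$, the Bochner formula for $A+B$ controls $A^2$, but the terms
in $B^2$ cancel exactly. \emph{Giving $B$ a slightly smaller weight prevents the
cancellation.} For $\lambda\geq0$ we find that
\begin{equation}\label{key}
P=10A+9B\qquad\text{satisfies}\qquad
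\Delta_{\hat g}P\geq\frac{P^2}{250},\qquad Ric(\hat g)\geq-P\hat g .
\end{equation}
The cutoff argument of Cheng and Yau \cite{CY} then bounds $P$ directly on $M$.

We take from \cite{C1} the metric $\hat g$, the plan of proving it complete,
and the observation that the Hessian of $\log V$ in the direction of $X$
supplies the term $A^2$. Applying the Bochner formula separately to two 1-forms
and adding the results with a parameter is the method of \cite{CM}, where it is
used on the conformal orbit space and the parameter is finally set to the Ernst
value. Only textbook facts are quoted without proof below.

Section 2 derives the field equations. Section 3 gives a short proof that
$\hat g$ is complete. Section 4 contains the maximum principle and the proofs
of Theorems \ref{t4} and \ref{t2}. In Section 5 we establish (\ref{key}) and
deduce Theorems \ref{t3} and \ref{t1}.

\section{The Riemannian metric of a stationary spacetime}

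Let $(M,g,X)$ be stationary, of dimension $n+1\geq2$. The formulas of this
section are known (cf.\ \cite{L,G,C1}). We derive them to keep the paper
self-contained.

\subsection{Notation and horizontal geodesics}

Set
\[
\theta=-V^{-1}X^*,\qquad F=d\theta,\qquad \alpha=d\log V,\qquad
h=g+V\theta\otimes\theta,
\]
and let $g_\eps=h+\eps V\theta\otimes\theta$ for $\eps=\pm1$. Thus $g_{-1}=g$
and $g_1=\hat g$. All these tensors are invariant under the flow of $X$, so $X$
is Killing for both metrics.

A vector is \emph{horizontal} if $\theta$ annihilates it, and a form is
horizontal if $\iota_X$ annihilates it. Invariance and $\theta(X)=1$ show that
$\alpha$ and $F$ are horizontal. Raising the indices of a horizontal form gives
the same result in both metrics. The metrics also have the same volume density,
and hence the same divergence on vector fields and on bivector fields.

The symbols $\nabla$, $\Delta=\nabla^i\nabla_i$, $\langle\cdot,\cdot\rangle$,
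$|\cdot|$ and $\hRic$ always refer to $\hat g$, which we use to identify vectors
with 1-forms. For 1-forms we write $\nabla\eta(Y,Y')=(\nabla_Y\eta)(Y')$ and
$(\eta\wedge\zeta)_{ij}=\eta_i\zeta_j-\eta_j\zeta_i$. Wedge products of
orthonormal 1-forms have norm one, so that $|F|^2=\frac12F_{ij}F^{ij}$. Since
$X^*\wedge dX^*=V^2\theta\wedge F$, the functions in the introduction are
\[
A=|\alpha|^2,\qquad B=V|F|^2 .
\]

Let $D$ be the Levi-Civita connection of $g_\eps$. The 1-form
$\xi=g_\eps(X,\cdot)=\eps V\theta$ satisfies Killing's equation
$2D_i\xi_j=(d\xi)_{ij}$, that is,
\begin{equation}\label{DX}
2D^iX^j=\alpha^iX^j-\alpha^jX^i+\eps VF^{ij}.
\end{equation}
In particular $\nabla_XX=-\frac12V\alpha$. As $\alpha(X)=0$, the unit vector
$e_0=V^{-1/2}X$ satisfies
\begin{equation}\label{vert}
\nabla\alpha(e_0,e_0)=-V^{-1}\alpha(\nabla_XX)=\tfrac12A .
\end{equation}

\begin{lem}\label{hor}
A geodesic of $g$ or of $\hat g$ with horizontal initial velocity stays
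horizontal, and is a geodesic of both metrics.
\end{lem}
\begin{pf}
Since $X$ is Killing, $g_\eps(X,\dot\gamma)=\eps V\theta(\dot\gamma)$ is constant
along a $g_\eps$-geodesic $\gamma$. The two energy functionals differ by a
multiple of $\int V\theta(\dot\gamma)^2$, whose first variation vanishes at
every horizontal curve.
\end{pf}

\subsection{Ricci curvature}

\begin{lem}\label{field}
If (\ref{EE}) holds, then
\begin{equation}\label{div}
\dv\alpha=-B-2\lambda,\qquad \nabla_i(VF^{ij})=-BX^j,
\end{equation}
and, for horizontal $Y$,
\begin{equation}\label{ric}
\hRic(X,\cdot)=(\lambda+B)\langle X,\cdot\rangle,\qquad
\hRic(Y,Y)=\lambda|Y|^2-V|\iota_YF|^2 .
\end{equation}
Consequently $\hRic\geq(\lambda-B)\hat g$.
\end{lem}
\begin{pf}
The vector field $Z^j=D_i(VF^{ij})$ does not depend on $\eps$. From
$F^{ij}\theta_j=0$ we get $\theta(Z)=-VF^{ij}D_i\theta_j=-B$. A Killing field
satisfies $D_iD^iX=-Ric_\eps(X)$, where $Ric_\eps$ is the Ricci endomorphism of
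$g_\eps$. Since $\dv X=0$ and $[X,\alpha]=0$, the divergence of (\ref{DX}) is
\[
-2Ric_\eps(X)=(\dv\alpha)X+\eps Z .
\]
For $\eps=-1$ this says $Z=(\dv\alpha+2\lambda)X$, and applying $\theta$ gives
(\ref{div}). For $\eps=1$ it then gives the first equation of (\ref{ric}).

Now let $Y=e_1,e_2,\dots,e_n$ be horizontal and orthonormal, and let $K_\eps$ be
the sectional curvature of $g_\eps$. By Lemma \ref{hor}, the geodesic with
initial velocity $Y$ is the same for both metrics. The Killing field $X$ is a
Jacobi field along it. Differentiating $g_\eps(X,X)=\eps V$ twice therefore
gives $\frac12\eps V''=g_\eps(D_YX,D_YX)-\eps VK_\eps(Y,X)$. By (\ref{DX}),
\[
K_\eps(Y,X)=-\frac{V''}{2V}+\frac14\alpha(Y)^2+\frac\eps4V|\iota_YF|^2 .
\]
In a flow box of $X$, the projection along the orbits is a semi-Riemannian
submersion onto a base with metric $h$. For horizontal extensions, the vertical
part of $[Y,e_k]$ is $-F(Y,e_k)X$. So O'Neill's formula \cite[Chapter 7]{O} reads
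\[
K_\eps(Y,e_k)=K_h(Y,e_k)-\frac{3\eps}4VF(Y,e_k)^2,\qquad k=2,\dots,n.
\]
Adding these $n$ curvatures, we see that
$Ric(g_\eps)(Y,Y)+\frac\eps2V|\iota_YF|^2$ does not depend on $\eps$. This is the
second equation of (\ref{ric}). The last assertion follows from
$V|\iota_YF|^2\leq B|Y|^2$.
\end{pf}

From (\ref{DX}) and (\ref{div}) we read off the following.

\begin{cor}\label{par}
If (\ref{EE}) holds and $A\equiv B\equiv0$, then $\lambda=0$ and $X$ is parallel
for both $g$ and $\hat g$.
\end{cor}

\section{Completeness}

Let $\Psi_t$ be the local flow of $X$. The first lemma is standard
\cite[Chapter 9]{O}.

\begin{lem}\label{Xc}
If $g$ is geodesically complete, then $X$ is a complete vector field.
\end{lem}
\begin{pf}
Suppose the orbit of $q$ exists for $|t|<\tau$, and let $v\in T_qM$. Put
$c(s,t)=\exp^g(s\,d\Psi_t(v))$. Along each geodesic $c(\cdot,t)$, both
$\partial_tc$ and $X$ are Jacobi fields. They agree for small $s$, where
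$c(s,t)=\Psi_t(\exp^g(sv))$, and hence for all $s$. So the orbit of $\exp^g(v)$
also exists for $|t|<\tau$. Any two points are joined by a broken geodesic.
Thus one $\tau>0$ works for all orbits, and $X$ is complete.
\end{pf}

\begin{thm}[Chen \cite{C1}]\label{complete}
If $g$ is geodesically complete, then so is $\hat g$.
\end{thm}
\begin{pf}
Suppose that the $\hat g$-exponential map at some point $p$ is not defined on
all of $T_pM$. Its domain is open, so there is a shortest vector $\ell v$
outside it, with $|v|=1$. The $\hat g$-geodesic $\gamma:[0,\ell)\to M$ with
initial velocity $v$ cannot be extended to $\ell$. By Lemma \ref{hor} and the
completeness of $g$, the vector $v$ is not horizontal.

Let $d$ be the $\hat g$-distance. For small $s>0$, the derivative of
$t\mapsto d(\Psi_t(p),\gamma(s))$ at $t=0$ is $-\langle X,v\rangle\neq0$. Hence
$d(\Psi_t(p),\gamma(s))=s-\delta$ for some $t$ and some $\delta>0$. Then
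$\gamma([s,\ell))$ lies in the closed ball of radius $\ell-\delta$ about
$\Psi_t(p)$.

By Lemma \ref{Xc}, $\Psi_t$ is a global isometry, so this ball is isometric to
the closed ball of the same radius about $p$. Since $\exp_p$ is defined on all
vectors of length less than $\ell$, the Hopf--Rinow argument shows that the
latter ball is $\exp_p\{|w|\leq\ell-\delta\}$, which is compact. A unit speed
geodesic that stays in a compact set can be extended. This is a contradiction.
\end{pf}

\section{Static solutions}

\subsection{A maximum principle}

The next lemma is the cutoff argument of \cite{CY}, except that the lower bound
for the Ricci curvature involves the function being estimated. This does no
harm: the bound is needed only along one geodesic, and on that geodesic the
function is largest at the endpoint.

We use Laplacian comparison in the following form \cite[Chapter 7]{P}. In
dimension $n+1$, let $r=d(p,\cdot)$ be smooth near $x$, and let the Ricci
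curvature be at least $-K$, $K\geq0$, along the minimizing geodesic from $p$ to
$x$. Then $\Delta r\leq n/r+\sqrt{nK}$ at $x$.

\begin{lem}\label{max}
Let $(M,\hat g)$ be a Riemannian manifold of dimension $n+1\geq2$ in which
$\hat B(p,R)$ has compact closure. Let $P\geq0$ be a smooth function on $M$ with
\[
\Delta P\geq cP^2-\kappa P,\qquad \hRic\geq-(P+\kappa)\hat g,
\]
where $0<c\leq1$ and $\kappa\geq0$ are constants. Then
\[
P(p)\leq\max\Big\{\frac{2\kappa}c,\ \frac{256\,n}{c^2R^2}\Big\}.
\]
\end{lem}
\begin{pf}
Assume $P(p)>2\kappa/c$. Put $r=d(p,\cdot)$ and $\phi=R^2-r^2$. On the closure
of the ball, $\phi^2P$ attains a positive maximum at a point $x$ with $r(x)<R$.
Let $m=P(x)$, and let $\gamma$ be a minimizing unit speed geodesic from $p$ to
$x$. Along $\gamma$ we have $\phi\geq\phi(x)$, and therefore $P\leq m$. In
particular $m>2\kappa/c$. It follows that $\Delta P(x)\geq\frac c2m^2$ and that
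$\hRic\geq-2m\hat g$ along $\gamma$.

Suppose first that $x$ is not a cut point of $p$. Then, at $x$,
\[
|\nabla\phi|^2\leq4R^2,\qquad -\Delta\phi=\Delta r^2\leq2(n+1)+2R\sqrt{2nm};
\]
this includes the case $x=p$. The function $m\phi(x)^2\phi^{-2}$ touches $P$ from
above at $x$. Hence, at that point,
\begin{equation}\label{touch}
\frac c2m^2\leq\Delta P
\leq m\Big(\frac{6|\nabla\phi|^2}{\phi^2}-\frac{2\Delta\phi}{\phi}\Big)
\leq m\Big(\frac{24R^2}{\phi^2}+\frac{4(n+1)+4R\sqrt{2nm}}{\phi}\Big).
\end{equation}
If $x$ is a cut point, use Calabi's device \cite{Ca}: replace $r$ by
$\delta+d(\gamma(\delta),\cdot)$, which is smooth near $x$, is at least $r$, and
equals $r$ at $x$. Letting $\delta\to0$ gives the same inequality between the
two ends of (\ref{touch}).

Put $y=\phi(x)\sqrt m/R$. Multiplying (\ref{touch}) by $\phi^2/(mR^2)$ and using
$\phi\leq R^2$, we get
\[
\frac c2y^2\leq28+4n+4\sqrt{2n}\,y\leq32n+\frac c4y^2+\frac{32n}c .
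\]
Thus $y^2\leq256n/c^2$. Finally $R^4P(p)\leq\phi(x)^2m=R^2y^2$.
\end{pf}

\subsection{The estimate and the splitting}

We use the Bochner formula for an arbitrary 1-form $\eta$:
\begin{equation}\label{boch}
\tfrac12\Delta|\eta|^2=|\nabla\eta|^2+\hRic(\eta,\eta)
+\langle\eta,d\dv\eta\rangle+\eta^j\nabla^i(d\eta)_{ij}.
\end{equation}

\begin{pf}[Proof of Theorem \ref{t4}]
Integrability of $X^\perp$ means $\theta\wedge F=0$. Contracting with $X$ gives
$F=0$. By Lemma \ref{field}, $\hRic=\lambda\hat g$ and $\dv\alpha=-2\lambda$. As in
\cite{C1}, (\ref{boch}) and (\ref{vert}) now give
\[
\Delta A=2|\nabla\alpha|^2+2\lambda A\geq\tfrac12A^2-2\lambda_-A .
\]
Apply Lemma \ref{max} to $A$ at each $p\in\hat B(x_0,a/2)$, with $R=a/2$,
$c=\frac12$ and $\kappa=2\lambda_-$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t2}]
By Theorem \ref{complete} we may let $a\to\infty$ in Theorem \ref{t4}. So
$A\equiv0$, and we have just seen that $B\equiv0$. By Corollary \ref{par},
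$\lambda=0$ and $X$ is parallel for the complete Ricci flat metric $\hat g$. By de
Rham's theorem, the universal cover of $(M,\hat g)$ is
$(\mathbb R\times N,dt^2+g_N)$, with $X=\sqrt V\partial_t$ and with $g_N$ complete
and Ricci flat. By (\ref{hat}), $g$ lifts to $-dt^2+g_N$.
\end{pf}

\section{Stationary solutions in dimension four}

From now on $\dim M=4$ and (\ref{EE}) holds.

\subsection{The twist form}

Choose an orientation locally, let $*$ be the Hodge star of $\hat g$, and put
\[
\beta=\iota_X{*F}.
\]
Reversing the orientation only changes the sign of $\beta$, so the inequality
(\ref{main}) below will hold on all of $M$. Up to sign, $\beta$ is $\sqrt V$
times the Hodge dual of $F$ in the 3-dimensional space $X^\perp$. Hence $\beta$
is horizontal, and for horizontal $Y$,
\begin{equation}\label{alg}
|\beta|^2=B,\qquad {*\beta}=\pm V\theta\wedge F,\qquad
V|\iota_YF|^2=B|Y|^2-\beta(Y)^2 .
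\end{equation}
The classical equations for the twist $V\beta$ (cf.\ \cite{G}) take the following
form.

\begin{lem}\label{twist}
We have $d\beta=\beta\wedge\alpha$ and $\dv\beta=\langle\alpha,\beta\rangle$.
\end{lem}
\begin{pf}
The second equation of (\ref{div}) says that
$d{*(VF)}=\pm B\,\iota_X\mathrm{vol}$. Since $*(VF)$ is invariant under the flow,
Cartan's formula gives $d(V\beta)=-\iota_Xd{*(VF)}=0$, which is the first claim.
Next, $d{*(V^{-1}\beta)}=\pm F\wedge F$ by (\ref{alg}). This 4-form is horizontal,
so it vanishes. Thus $\dv(V^{-1}\beta)=0$, which is the second claim.
\end{pf}

\subsection{A function $P$}

\begin{lem}\label{ineq}
The function $P=10A+9B$ satisfies
\begin{equation}\label{main}
\Delta P\geq\frac{P^2}{250}-6\lambda_-P .
\end{equation}
\end{lem}
\begin{pf}
Put $W=AB-\langle\alpha,\beta\rangle^2\geq0$. By (\ref{ric}), (\ref{alg}) and
Lemma \ref{twist},
\begin{equation}\label{W}
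\begin{gathered}
\hRic(\alpha,\alpha)=\lambda A-W,\qquad \hRic(\beta,\beta)=\lambda B,\\
\nabla\beta(\beta,\alpha)-\nabla\beta(\alpha,\beta)=d\beta(\beta,\alpha)=W .
\end{gathered}
\end{equation}
Apply (\ref{boch}) to $\alpha$. Here $d\alpha=0$, and
$\langle\alpha,d\dv\alpha\rangle=-2\nabla\beta(\alpha,\beta)$ by (\ref{div}). With
(\ref{W}) this gives
\begin{equation}\label{LA}
\tfrac12\Delta A=|\nabla\alpha|^2-2\nabla\beta(\beta,\alpha)+W+\lambda A .
\end{equation}
For $\beta$, the last two terms of (\ref{boch}) are
\begin{align*}
\beta^j\nabla_j\langle\alpha,\beta\rangle
 &=\nabla\alpha(\beta,\beta)+\nabla\beta(\beta,\alpha),\\
\beta^j\nabla^i(\beta_i\alpha_j-\alpha_i\beta_j)
 &=\langle\alpha,\beta\rangle^2+\nabla\alpha(\beta,\beta)+(B+2\lambda)B
   -\nabla\beta(\alpha,\beta).
\end{align*}
Using (\ref{W}) again, we obtain
\begin{equation}\label{LB}
\tfrac12\Delta B=|\nabla\beta|^2+2\nabla\alpha(\beta,\beta)+AB+B^2+3\lambda B .
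\end{equation}
Add $10$ times (\ref{LA}) to $9$ times (\ref{LB}) and complete the squares:
\begin{equation}\label{sq}
\begin{split}
\tfrac12\Delta P={}&10\big|\nabla\alpha+\tfrac9{10}\beta\otimes\beta\big|^2
+9\big|\nabla\beta-\tfrac{10}9\beta\otimes\alpha\big|^2+10W\\
&-\tfrac{19}9AB+\tfrac9{10}B^2+\lambda(10A+27B).
\end{split}
\end{equation}
By (\ref{vert}) and $\beta(e_0)=0$, the tensor in the first square has
$(e_0,e_0)$-component $A/2$. So the first term is at least $\frac52A^2$. Dropping
the next two terms, we get
\[
\Delta P\geq5A^2-\tfrac{38}9AB+\tfrac95B^2-6\lambda_-P .
\]
Since $\frac{38}9AB\leq4A^2+\frac{361}{324}B^2$ and
$\frac95-\frac{361}{324}>\frac23$, the quadratic part is at least
$A^2+\frac23B^2$. Finally,
$P^2\leq200A^2+162B^2\leq250\,(A^2+\frac23B^2)$.
\end{pf}

\begin{rem}\rm
With equal weights, (\ref{LA}) and (\ref{LB}) add up to
\[
\tfrac12\Delta(A+B)=|\nabla\alpha+\beta\otimes\beta|^2
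+|\nabla\beta-\beta\otimes\alpha|^2+W+\lambda(A+3B).
\]
This is the Bochner formula for the Ernst map used in \cite{C1}, and no term
$B^2$ is left outside the squares. Passing to $A+(1-t)B$ with $t>0$ small gains
about $tB^2$ and loses about $2tAB$. The term $\frac14A^2$ absorbs the loss at a
cost of order $t^2B^2$, which is smaller than the gain. We took $t=\frac1{10}$.
\end{rem}

\subsection{The a priori estimate and flatness}

\begin{pf}[Proof of Theorem \ref{t3}]
By Lemma \ref{field}, $\hRic\geq(\lambda-B)\hat g\geq-(P+6\lambda_-)\hat g$. In view
of Lemma \ref{ineq}, we may apply Lemma \ref{max} at each $p\in\hat B(x_0,a/2)$,
with $n=3$, $R=a/2$, $c=\frac1{250}$ and $\kappa=6\lambda_-$. This gives
$A+B\leq P\leq C(a^{-2}+\lambda_-)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t1}]
By Theorem \ref{complete}, every $\hat g$-ball has compact closure. Since
$\lambda_-=0$, letting $a\to\infty$ in Theorem \ref{t3} gives $A\equiv B\equiv0$.
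By Corollary \ref{par}, $Ric(g)=0$ and $X$ is $g$-parallel. The curvature tensor
of $g$ therefore vanishes whenever one of its arguments is $X$. Its restriction
to $X^\perp$ is then an algebraic curvature tensor on a Euclidean 3-space with
zero Ricci contraction. In dimension three such a tensor is zero. Hence $g$ is
flat.
\end{pf}

\begin{thebibliography}{99}

\bibitem{A} M. T. Anderson, \emph{On stationary vacuum solutions to the Einstein
equations}, Ann. Henri Poincar\'e 1 (2000), 977--994; arXiv:gr-qc/0001091.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an
application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{Cs} J. S. Case, \emph{On the nonexistence of quasi-Einstein metrics},
arXiv:0902.2226.

\bibitem{C1} B.-L. Chen, \emph{On stationary solutions to the vacuum Einstein
field equations}, arXiv:1606.00543.

\bibitem{C2} B.-L. Chen, \emph{On stationary solutions to the non-vacuum Einstein
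field equations}, arXiv:1606.05774.

\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian
manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975),
333--354.

\bibitem{CM} J. Cortier and V. Minerbe, \emph{On complete stationary vacuum
initial data}, arXiv:1402.0690.

\bibitem{EP} A. Einstein and W. Pauli, \emph{On the non-existence of regular
stationary solutions of relativistic field equations}, Ann. of Math. 44 (1943),
131--137.

\bibitem{G} R. Geroch, \emph{A method for generating solutions of Einstein's
equations}, J. Math. Phys. 12 (1971), 918--924.

\bibitem{L} A. Lichnerowicz, \emph{Th\'eories relativistes de la gravitation et de
l'\'electromagn\'etisme}, Masson, Paris, 1955.

\bibitem{O} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to
Relativity}, Academic Press, New York, 1983.

\bibitem{P} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Graduate Texts in
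Mathematics 171, Springer, 2016.

\bibitem{R} M. Reiris, \emph{On static solutions of the Einstein--scalar field
equations}, arXiv:1507.04570.

\end{thebibliography}
\end{document}
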